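\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof for unidirectional flocks]{A short proof of global existence and strong flocking for unidirectional Euler alignment flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lear and Shvydkoy showed that unidirectional solutions of the Euler alignment system obey a sharp threshold for global regularity, and that they approach a traveling wave exponentially fast when the kernel has a fat tail. This note gives a short proof. The flow map is written as a smooth function of the label and the initial velocity, and one estimate for a damped scalar ODE bounds the derivatives of this function. On finite time intervals the estimate gives Sobolev regularity. Near the flock it is uniform in time, so strong flocking follows by interpolation. We also show by examples that certain hypotheses have to be read into the original statement.
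\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Euler alignment system
\[
\p_t\rho+\n\cdot(\rho\bu)=0,\qquad \p_t\bu+\bu\cdot\n\bu=\phi*(\rho\bu)-\bu\,(\phi*\rho)
\]
describes a continuum of Cucker--Smale agents in $\R^n$ with density $\rho$ and velocity $\bu$, see \cite{CS,HT}. Throughout, the kernel $\phi(x)=\phi(|x|)$ is smooth, positive and non-increasing in $|x|$, and its derivatives up to the order $m$ fixed below are bounded. It has a \emph{fat tail} if
\begin{equation}\label{e:ft}
\int_0^\infty\phi(r)\dd r=\infty .
\end{equation}
For such kernels a compactly supported flock aligns, provided it stays smooth \cite{HL,TT}. In one dimension, the data for which it does stay smooth were characterized by Carrillo, Choi, Tadmor and Tan \cite{CCTT}.

Lear and Shvydkoy \cite{LS} extended this characterization to unidirectional flows $\bu=u\,\bd$, $\bd=\langle1,0,\dots,0\rangle$, in any dimension. These flows solve
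\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
\p_t\rho+\p_1(\rho u)&=0,\\
\p_tu+u\,\p_1u&=\phi*(\rho u)-u\,(\phi*\rho),
\end{aligned}\right.
\qquad (u,\rho)|_{t=0}=(u_0,\rho_0),
\end{equation}
and their behavior is decided by the sign of
\[
e_0:=\p_1u_0+\phi*\rho_0 .
\]
We write $\Omega:=\Supp\rho_0$ and
\[
\cM:=\int\rho_0\dd x>0,\qquad \bar u:=\frac1\cM\int\rho_0u_0\dd x,\qquad
\cA(t):=\sup_{x,y\in\Supp\rho(t)}|u(x,t)-u(y,t)| .
\]

It costs nothing to work in the uniformly local space $H^\ell_{\ul}$, whose norm is the supremum of the $H^\ell(B)$-norms over unit balls $B$. It contains both $H^\ell$ and $W^{\ell,\infty}$. The symbol $C_w$ means locally bounded in time and continuous in the sense of distributions. This is weak continuity in $H^\ell$ and weak-$*$ continuity in $W^{\ell,\infty}$; in $L^1$ the density will be strongly continuous. A \emph{classical solution} is a $C^1$ solution with $\rho(t)\in L^1_+$ and with $u,\n u$ bounded on compact time intervals. Solutions in the class used in \cite{LS} are classical, by the Sobolev embedding and the equations.

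\begin{theorem}\label{t:main}
Let $m\ge k+1>\frac n2+2$ be integers, and let $(u_0,\rho_0)\in H^m_{\ul}\times(L^1_+\cap H^k_{\ul})$.
\begin{itemize}
\item {\em [Subcritical region].} If $e_0\ge0$ on $\R^n$, then \eqref{e:EA} has a unique global classical solution, and
\[
(u,\rho)\in C_w\big([0,\infty);H^m_{\ul}\times(L^1_+\cap H^k_{\ul})\big).
\]
Here $H^m_{\ul}$ can be replaced by $H^m$ if $u_0,\phi\in H^m$. The space $H^k_{\ul}$ can be replaced by $H^k$ if $\rho_0\in H^k$, and by $W^{k,\infty}$ if $(u_0,\rho_0)\in W^{k+1,\infty}\times W^{k,\infty}$.

\item {\em [Strong flocking].} Assume in addition that \eqref{e:ft} holds, and that $\Omega$ is compact or $\inf\phi>0$. Then $\cA(t)$ decays exponentially. If $\inf_\Omega e_0>0$, there are $\delta>0$ and $\bar\rho\in C^1\cap W^{1,\infty}$ such that
\begin{align}
\cA(t)+|\n u(t)|_{L^\infty(\Supp\rho(t))}+|\n^2u(t)|_{L^\infty(\Supp\rho(t))}&\lesssim e^{-\delta t},\label{e:uflock}\\
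|\rho(t)-\bar\rho(\cdot-\bar ut\,\bd)|_{C^1}&\lesssim e^{-\delta t}.\label{e:rflock}
\end{align}
In particular \eqref{e:rflock} holds in every $C^\gamma$, $0<\gamma<1$. If $\inf_\Omega e_0=0$, then \eqref{e:uflock} fails.

\item {\em [Supercritical region].} If $e_0(x_0)<0$ for some $x_0$, the solution blows up no later than $t=1/|e_0(x_0)|$. Unless it breaks down earlier elsewhere, $\p_1u\to-\infty$ along the characteristic issued from $x_0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:statement}
This is Theorem 1.1 of \cite{LS}, which we quote from the arXiv version. There the data lie in the smaller space $H^m\times(L^1_+\cap W^{k,\infty})$, and \eqref{e:rflock} is stated in $C^\gamma$. Four conditions above are not printed there. Two of them, compactness of $\Omega$ and $\inf_\Omega e_0>0$, are used in the proof in \cite{LS} and are explicit in the account of that result in \cite{LLST}. The other two, $\phi\in H^m$ and $u_0\in W^{k+1,\infty}$, serve only to keep the solution in the particular spaces $H^m$ and $W^{k,\infty}$. Section~\ref{s:ex} shows that the printed assertion is false if any one of the four is simply omitted.
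\end{remark}

The proof in \cite{LS} has two separate halves. Existence rests on a viscous regularization, commutator energy estimates, a compactness argument and a continuation criterion. Flocking rests on the alignment theorem of \cite{TT}, a large-time lower bound for $\p_1u+\phi*\rho$, and six successive differential inequalities, for $\n u$, $\p_1^2u$, $\p_j\p_1u$, $\p_i\p_ju$, $\p_1\rho$ and $\p_j\rho$. The closest later work is that of Lear, Leslie, Shvydkoy and Tadmor \cite{LLST}. It shortens the first half by a Lagrangian argument, for $C^k$ velocities and compactly supported measures, and it recovers uniform convergence of the density. For the exponential decay of derivatives it refers back to \cite{ST,LS}. Weak unidirectional solutions are treated in \cite{AL}.

The simplification offered here is that both halves follow from one estimate, Lemma~\ref{l:main}, whose proof is a short induction for a scalar linear ODE. There is no approximation scheme and no energy estimate, and no evolution equation for a derivative of $u$ or $\rho$ is needed.

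The other ingredients are known, and we reprove them. The first order equation \eqref{e:xi} and its link with $e_0$ are, up to notation, those of Leslie \cite{L} in one dimension and of \cite{LLST} in general; for particles see \cite{HKPZ}. Solving the Lagrangian system first, in a space of merely bounded functions, is the viewpoint of Carrillo, Choi and Tadmor \cite{CCT}. The alignment estimate is the argument of Ha and Liu \cite{HL}. The final step for the density, a Cauchy argument followed by interpolation, is as in \cite{ST,LS}.

\medskip
\noindent{\em Organization.} Section~\ref{s:lag} constructs the flow map and proves the main estimate. Section~\ref{s:proof} deduces Theorem~\ref{t:main}. Section~\ref{s:ex}, which is not used in the proof, contains the examples announced in Remark~\ref{r:statement}.

\section{Lagrangian formulation and the main estimate}\label{s:lag}

We look for characteristics in the form $X(\alpha,t)=\alpha+\xi(\alpha,t)\,\bd$. Put $K(z,s):=\int_0^s\phi(z+\sigma\bd)\dd\sigma$ and consider
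\begin{equation}\label{e:xi}
\dot\xi(\alpha,t)=u_0(\alpha)-\int K\big(\alpha-\beta,\ \xi(\alpha,t)-\xi(\beta,t)\big)\rho_0(\beta)\dd\beta,\qquad \xi(\cdot,0)=0 .
\end{equation}
Since $|\p_sK|\le|\phi|_\infty$, the right side is a globally Lipschitz function of $\xi$ in the space $C_b(\R^n)$ of bounded continuous functions. By Picard's theorem, \eqref{e:xi} has a unique global solution there, whatever the sign of $e_0$. Differentiating in time, we see that \eqref{e:xi} is equivalent to the following equation for $v:=\dot\xi$:
\begin{equation}\label{e:v}
\dot v+av=b,\qquad v(\cdot,0)=u_0,
\end{equation}
where, with $t$ suppressed,
\[
a(\alpha):=\int\phi(X(\alpha)-X(\beta))\rho_0(\beta)\dd\beta,\qquad
b(\alpha):=\int\phi(X(\alpha)-X(\beta))v(\beta)\rho_0(\beta)\dd\beta .
\]
Note that $0\le a\le\Lambda:=\cM|\phi|_\infty$. We write $E(\tau,t):=\exp(-\int_\tau^ta)$ for the integrating factor, which also depends on $\alpha$.

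Now that $\xi$ is known, we freeze it under the integral and treat the initial velocity as a free parameter $p$. The function
\[
F(\alpha,s,t):=\int K\big(\alpha-\beta,\ s-\xi(\beta,t)\big)\rho_0(\beta)\dd\beta
\]
is $C^m$ in $(\alpha,s)$, because all derivatives fall on $K$, and $|\p_sF|\le\Lambda$. So the scalar ODE
\begin{equation}\label{e:S}
\dot S=p-F(\alpha,S,t),\qquad S|_{t=0}=0,
\end{equation}
has a global solution $S(\alpha,p,t)$, and $S,\dot S$ are $C^m$ in the parameters $(\alpha,p)$. By uniqueness,
\begin{equation}\label{e:rep}
\xi(\alpha,t)=S(\alpha,u_0(\alpha),t),\qquad v(\alpha,t)=\dot S(\alpha,u_0(\alpha),t).
\end{equation}

In particular $\xi$ and $v$ are $C^2$ in $\alpha$, as $u_0$ is. Let $J:=\det\n X=1+\p_1\xi$. We apply $\p_1$ to \eqref{e:xi} and use $\p_{z_1}K(z,s)=\phi(z+s\bd)-\phi(z)$. This gives
\begin{equation}\label{e:J}
\dot J+aJ=e_0,\qquad\text{that is,}\qquad J(t)=E(0,t)+e_0\int_0^tE(\tau,t)\dd\tau .
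\end{equation}

Let $T^*$ be the supremum of those $T$ for which $J$ has a positive lower bound on $\R^n\times[0,T]$. It is positive, since $J\ge e^{-\Lambda t}-t|e_0|_\infty$. For $t<T^*$ the map $X(\cdot,t)$ is an increasing bijection of each line parallel to $\bd$, with $J>0$, and hence a diffeomorphism of $\R^n$. We define $C^1$ functions $u,\rho$ on $\R^n\times[0,T^*)$ by
\begin{equation}\label{e:def}
u\circ X=v,\qquad \rho\circ X=\rho_0/J .
\end{equation}

To estimate them we use three standard facts about Sobolev spaces on a ball $B$, see \cite{AF,M}. Let $\ell>n/2$ be an integer.
\begin{itemize}
\item[(P)] $\|fg\|_{H^j(B)}\le C\|f\|_{H^\ell(B)}\|g\|_{H^j(B)}$ for $0\le j\le\ell$.
\item[(C)] If $f\in H^\ell(B)$ and $G$ is $C^\ell$ near the closure of the graph of $f$, then $G(\cdot,f)\in H^\ell(B)$. Its norm is bounded in terms of $\|f\|_{H^\ell(B)}$ and the suprema of $|G|,\dots,|\n^\ell G|$ on that graph.
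\item[(I)] If $\ell>j+n/2$, then $|f|_{C^j(B)}\le C|f|_{L^\infty(B)}^\theta\|f\|_{H^\ell(B)}^{1-\theta}$ for some $\theta=\theta(n,j,\ell)>0$.
\end{itemize}
In (C) only values on the graph matter. Indeed, the chain rule multiplies them by products of derivatives of $f$ of total order at most $\ell$, and these products lie in $L^2(B)$ by the Gagliardo--Nirenberg inequalities.

\begin{lemma}\label{l:main}
Let $B$ be a ball with center $\alpha_0$ and radius $r$, and let $T\le T^*$, possibly $T=\infty$. Suppose that for all $\alpha\in B$, $\beta\in\Omega$ and $t<T$,
\begin{equation}\label{e:hyp}
|\xi(\alpha,t)|+|\xi(\beta,t)|\le L,\qquad \int_0^tE(\tau,t)\dd\tau\le L,\qquad J(\alpha,t)\ge1/L .
\end{equation}
Then for $t<T$ the set $B_t:=X(B,t)$ contains the ball of radius $r/C$ about $X(\alpha_0,t)$, and
\begin{gather}
C^{-1}\|f\|_{H^j(B_t)}\le\|f\circ X\|_{H^j(B)}\le C\|f\|_{H^j(B_t)}\qquad\text{for all } f \text{ and } 0\le j\le m,\label{e:equiv}\\
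\|u(t)\|_{H^m(B_t)}\le C,\qquad \|\rho(t)\|_{H^k(B_t)}\le C\|\rho_0\|_{H^k(B)} .\label{e:est}
\end{gather}
The constant $C$ depends on $L$, $r$, $\phi$ and the data, but not on $T$ or $\alpha_0$. If $u_0\in W^{k+1,\infty}$, the same holds with $m=k+1$ and with each $H^j$ replaced by $W^{j,\infty}$.
\end{lemma}

\begin{proof}
Let $\p$ be a derivative in $(\alpha,p)$ of order $j$, $1\le j\le m$. Apply it to \eqref{e:S} and evaluate at $p=u_0(\alpha)$, $\alpha\in B$. At such points $S=\xi$ and $\p_sF=a$, so
\[
\frac{\mathrm d}{\mathrm dt}\,\p S+a\,\p S=Q,\qquad \p S|_{t=0}=0 .
\]
Here $Q$ is a polynomial in the derivatives of $S$ of order less than $j$ and the derivatives of $F$ of order at most $j$, taken at $(\alpha,\xi(\alpha,t),t)$. The latter are bounded by the first condition in \eqref{e:hyp}, because the derivatives of $K(z,s)$ are $O(1+|s|)$. By the second condition, $|\p S|\le L\sup|Q|$. Induction on $j$ therefore bounds all derivatives of $S$ and $\dot S$ up to order $m$ on the graph of $u_0$ over $B$. From \eqref{e:rep} and (C) we obtain
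\[
\|\xi(t)\|_{H^m(B)}+\|v(t)\|_{H^m(B)}\le C .
\]

It remains to change variables. By the third condition, (C) and (P), the function $1/J$ and the matrices $\n X$ and $(\n X)^{-1}$ are bounded in $H^{m-1}(B)\subset L^\infty(B)$. This gives \eqref{e:equiv} for $j=0$. The identity $\n(f\circ X)=(\n X)^{\top}(\n f)\circ X$ and (P) carry \eqref{e:equiv} from $j$ to $j+1$ for $j\le m-1$. Then \eqref{e:est} follows from \eqref{e:def} and (P), since $k\le m-1$.

Finally, take a shortest segment from $X(\alpha_0,t)$ to the boundary of $B_t$. Its preimage has length at least $r$, and $|(\n X)^{-1}|\le C$ on $B$, so the segment has length at least $r/C$. The $W^{j,\infty}$ version has the same proof, with (P) and (C) reducing to the Leibniz and chain rules.
\end{proof}

\section{Global existence and strong flocking}\label{s:proof}

\begin{proof}[Proof of existence, uniqueness and blow-up]
{\sc Step 1: the maximal solution.} By \eqref{e:def} and a change of variables, $a=(\phi*\rho)\circ X$ and $b=(\phi*(\rho u))\circ X$. So \eqref{e:v} is the velocity equation written along characteristics. Also $\dot J=\p_1v=J\,(\p_1u)\circ X$, so $\rho\circ X=\rho_0/J$ is the continuity equation. Thus $(u,\rho)$ solves \eqref{e:EA} on $[0,T^*)$.

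Conversely, take any classical solution. On compact time intervals its characteristics have a bounded displacement, and their Jacobian $\exp\int_0^t(\p_1u)\circ X$ has a positive lower bound. The same computation gives \eqref{e:def} and \eqref{e:v}, hence \eqref{e:xi}. So this solution coincides with ours, and its interval of existence lies in $[0,T^*)$.

\smallskip
{\sc Step 2: regularity.} Fix $T<T^*$. Since $E\le1$, condition \eqref{e:hyp} holds with one $L$ for all unit balls. Cover $\R^n$ by unit balls with bounded overlap. Their images cover $\R^n$ with the same overlap, and any unit ball meets a bounded number of them because $\xi$ is bounded. Taking suprema or sums of squares in \eqref{e:est}, we obtain all the bounds claimed in the theorem except the one for $u$ in $H^m$.

For that bound, let $u_0,\phi\in H^m$ and solve \eqref{e:v}:
\begin{equation}\label{e:duh}
v(t)=E(0,t)u_0+\int_0^tE(\tau,t)b(\tau)\dd\tau .
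\end{equation}
By Young's inequality and \eqref{e:equiv}, $b$ is bounded in $H^m$ and $a$ is bounded in $H^m_{\ul}$. Hence $E$ is bounded in $H^m_{\ul}$ by (C), $v$ in $H^m$ by (P), and $u$ in $H^m$ by \eqref{e:equiv}.

Continuity in the sense of distributions is clear, as $u$ and $\rho$ are continuous. Since $\rho\ge0$ has constant mass, it is continuous in $L^1$ by Scheff\'e's lemma.

\smallskip
{\sc Step 3: the threshold.} If $e_0\ge0$, then \eqref{e:J} gives $J\ge e^{-\Lambda t}$, so $T^*=\infty$.

If $e_0(x_0)<0$, then $\dot J(x_0,t)\le e_0(x_0)$ as long as $J(x_0,t)\ge0$. So $J(x_0,\cdot)$ has a first zero $t_0\le1/|e_0(x_0)|$, and $T^*\le t_0$. For $t<T^*$ we have
\begin{equation}\label{e:slope}
(\p_1u)\circ X=\dot J/J=e_0/J-a ,
\end{equation}
and at $\alpha=x_0$ the right side tends to $-\infty$ as $t\uparrow t_0$. If $T^*<t_0$, then $\p_1u$ is already unbounded below on $\R^n\times[0,T^*)$. Otherwise $J$ would keep a positive lower bound up to $T^*$, and also slightly beyond, since $\dot J$ is bounded on finite time intervals.
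\end{proof}

\begin{proof}[Proof of strong flocking]
Replacing $u_0$ by $u_0-\bar u$ replaces $\xi$ by $\xi-\bar ut$ and does not change $e_0$. So we may assume $\bar u=0$. Since $\phi$ is even, \eqref{e:v} then gives $\int v\rho_0=0$ for all $t$.

\smallskip
{\sc Step 1: alignment.} Let $U$ be the $1$-neighborhood of $\Omega$, and put
\[
D:=\diam U,\qquad V(t):=\sup_U|v(\cdot,t)|,\qquad R(t):=\int_0^tV,\qquad \lambda(t):=\phi(D+2R(t)),
\]
with the convention $\phi(\infty)=\inf\phi$. For $\alpha,\beta\in U$ we have $\phi(X(\alpha)-X(\beta))\ge\lambda$. As $\int v\rho_0=0$, we may replace $\phi$ by $\phi-\lambda$ in the definition of $b$. Therefore $|b|\le(a-\cM\lambda)V$ on $U$, and for $0<h<1/\Lambda$,
\[
|v+h\dot v|\le(1-ha)V+h|b|\le(1-h\cM\lambda)V\qquad\text{on }U .
\]
Since $v\in C^1([0,\infty);C_b)$, the function $V$ is locally Lipschitz, and $V'\le-\cM\lambda V=-\cM\lambda R'$ almost everywhere. Integration gives
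\[
\cM\int_0^{R(t)}\phi(D+2s)\dd s\le V(0).
\]
By \eqref{e:ft}, or by $\inf\phi>0$ if $D=\infty$, the function $R$ is bounded by some $\bar R$. With $\delta_0:=\cM\phi(D+2\bar R)>0$ we conclude that
\begin{equation}\label{e:align}
|\xi|\le\bar R,\qquad a\ge\delta_0,\qquad |v|\le V(0)e^{-\delta_0t}\qquad\text{on }U\times[0,\infty).
\end{equation}
Because $\Supp\rho(t)=X(\Omega,t)$, this proves the decay of $\cA$. If $\inf_\Omega e_0=0$, then \eqref{e:slope} and $J\ge e^{-\Lambda t}$ give $\inf_{\Supp\rho(t)}\p_1u\le-\delta_0$ for every $t$, so \eqref{e:uflock} fails.

\smallskip
{\sc Step 2: interpolation.} Let $\inf_\Omega e_0>0$. As $e_0$ is Lipschitz, there are $c>0$ and $0<r\le1$ such that $e_0\ge c$ on every ball $B$ of radius $r$ centered in $\Omega$. On such a ball, \eqref{e:J} gives $J\ge\min\{1,c/\Lambda\}$, and \eqref{e:align} gives $\int_0^tE(\tau,t)\dd\tau\le1/\delta_0$. So Lemma~\ref{l:main} applies with $T=\infty$. It yields $r',C>0$, independent of $t$, such that
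\[
\|u(t)\|_{H^m(B')}+\|\rho(t)\|_{H^k(B')}\le C
\]
for every ball $B'$ of radius $r'$ centered in $\Supp\rho(t)$. These balls lie in $X(U,t)$, so $|u(t)|\le V(0)e^{-\delta_0t}$ on them. Since $m>2+n/2$, inequality (I) gives \eqref{e:uflock}.

A ball of radius $r'/2$ either misses $\Supp\rho(t)$ or lies in some $B'$. Hence $\rho(t)$ is bounded in $H^k_{\ul}\subset W^{1,\infty}$ uniformly in time. Therefore $\p_t\rho=-\rho\,\p_1u-u\,\p_1\rho$, which vanishes off $\Supp\rho(t)$, decays exponentially in $L^\infty(\R^n)$. So does $\sup_{t'>t}|\rho(t')-\rho(t)|_\infty$. Since $k>1+n/2$, inequality (I) upgrades this to exponential decay in $C^1$. Thus $\rho(t)$ has a limit $\bar\rho\in C^1\cap W^{1,\infty}$, and \eqref{e:rflock} holds.
\end{proof}

\section{The role of the hypotheses}\label{s:ex}

In each example below the data lie in $H^m\times(L^1_+\cap W^{k,\infty})$ and satisfy $e_0\ge0$, as required in \cite{LS}.

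\medskip
\noindent{\em Zeros of $e_0$.} Take $\rho_0\in C_c^\infty$ and a nonzero $w\in C_c^\infty$ supported in $\Omega$. Let $u_0=\kappa w$, with the largest $\kappa$ for which $e_0\ge0$. Then $e_0$ vanishes at a point of $\Omega$, so \eqref{e:uflock} fails for every fat tail kernel. The concentration of mass in this regime is the subject of \cite{LLST}.

\medskip
\noindent{\em Unbounded flocks.} Suppose $\inf\phi=0$. Let $\rho_0$ be a Gaussian and let $u_0\ge0$ be a small nonzero bump function, so that $e_0>0$ and $\bar u>0$. By dominated convergence, $b(\alpha,t)\to0$ as $|\alpha|\to\infty$, and by \eqref{e:duh} the same is true of $v$. The average of $v$ against $\rho_0/\cM$ equals $\bar u$. Hence $\cA(t)\ge\bar u$ for all $t$.

\medskip
\noindent{\em The space $H^m$.} Suppose $\phi\notin L^2$. Take $\rho_0,\chi\in C_c^\infty$ with $\chi=1$ on $\Omega$, and $u_0=\varepsilon\chi$ with $\varepsilon>0$ so small that $e_0>0$. The restriction of \eqref{e:xi} to $\Omega$ has the unique solution $\xi=\varepsilon t$, so $b=\varepsilon a$. For $t>0$ and $\alpha\notin\Supp\chi$ we get
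\[
v(\alpha,t)=\varepsilon\big(1-E(0,t)\big)\ge c_t\,\phi(|\alpha|+C_t),\qquad c_t>0 .
\]
Thus $u(t)\notin L^2$. For $n\ge3$ this applies to every fat tail kernel, because a monotone kernel in $L^2$ is $O(|x|^{-n/2})$.

\medskip
\noindent{\em The space $W^{k,\infty}$.} The condition $u_0\in W^{k+1,\infty}$ is automatic when $m>k+1+n/2$, but it cannot be dropped in general. Let $n=1$, $m=k+1$, and let $\rho_0\in C_c^\infty$ equal $1$ on a compact interval $I$. Take a small, compactly supported $u_0\in H^{k+1}$ whose derivative of order $k+1$ is not essentially bounded on $I$. Then $X$, $a$ and $E$ are $C^k$ in $\alpha$. If $\rho(t)\in W^{k,\infty}$ for some $t>0$, then $J=1/(\rho\circ X)$ lies in $W^{k,\infty}(I)$. By \eqref{e:J} so does $e_0=u_0'+\phi*\rho_0$, which contradicts the choice of $u_0$.

\end{document}
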